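\documentclass[a4paper,11pt]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\del}{\partial}
\newcommand{\adel}{\overline{\partial}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\bP}{\overline{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\haar}{\mathbf{h}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[Dolbeault--Dirac Spectral Triples for CQH-Hermitian Spaces]{Dolbeault--Dirac Spectral Triples for Compact Quantum Homogeneous Hermitian Spaces}
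\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das, \'O Buachalla, and Somberg attached to every compact quantum homogeneous Hermitian space a pair of Dolbeault--Dirac operators, and showed that for quantum projective space they give spectral triples. In this paper we determine when this happens for every such space with a factorisable complex structure. The quantum group need not be of Drinfeld--Jimbo type, the metric need not be K\"ahler, and nothing is assumed about multiplicities. We prove that the Dolbeault--Dirac operator has compact resolvent if and only if it is Fredholm, and if and only if the calculus satisfies a Poincar\'e inequality. These conditions hold whenever the calculus is connected and its first de Rham cohomology vanishes. For connected spaces with no classical directions, the spectral triples always exist and have index one.
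\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two of Connes' axioms for a spectral triple pull in opposite directions. The operator $D$ must be small enough to have bounded commutators with the algebra, and large enough to have compact resolvent. For an operator built from a covariant differential calculus on a quantum homogeneous space, the first requirement is essentially the Leibniz rule. On a manifold the second comes from ellipticity and Rellich's lemma. The usual proof of that lemma works in local coordinates, which a quantum space does not have.

A general setting for this problem was given by Das, \'O Buachalla, and Somberg \cite{DOS1,DOS2}, building on the noncommutative Hermitian and K\"ahler structures of \cite{OB2}. Each of their compact quantum homogeneous Hermitian spaces, or \emph{CQH-Hermitian spaces}, carries two operators $D_{\del}$ and $D_{\adel}$ for which only compactness of the resolvent is in doubt. In \cite{DOS1} they raise the problem of deducing it from the general structure. They solve it for spaces \emph{of order I} over Drinfeld--Jimbo quantum groups. For these the anti-holomorphic forms are multiplicity-free and the eigenvalues can be computed along finitely many ladders. Their main theorem applies this to quantum projective space $\mathcal{O}_q(\mathbb{CP}^{n-1})$.

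The other published verifications of the condition known to us also use the representation theory of a particular example. They cover the Podle\'s sphere \cite{DS}, the quantum projective spaces \cite{DD,M1}, and the irreducible quantum flag manifold of type $B_2=C_2$ \cite{M2,DOW}. For the quantum quadrics the Laplacian has been treated on zero forms \cite{DG}. Dirac operators with bounded commutators were constructed on all irreducible quantum flag manifolds in \cite{Kr,KTS}. For general CQH-K\"ahler spaces, the closest results are those of \cite{DOS2,DOS3}. They show that twisting by a negative module creates a spectral gap, and gives a Fredholm operator when the top cohomology is finite-dimensional.

In this paper we solve the problem for all CQH-Hermitian spaces whose complex structure is \emph{factorisable}. This standard condition \cite{OB1} says that $(a,b)$-forms are tensor products of $(a,0)$-forms and $(0,b)$-forms, as they are on a complex manifold. The outcome is a dichotomy: the essential spectrum of $D_{\adel}$ is either empty or contains zero. Which case occurs can be read off from the Laplacian on functions.

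The proof computes no eigenvalues and uses no classification of the spaces concerned. Factorisability makes the tensor category generated by the one-forms braided, and positivity of the metric restricts the spectrum of the braiding. The cotangent bundle then splits into a \emph{classical} part, where the braiding is a symmetry, and finitely many \emph{quantum} directions. In a quantum direction, curvature is an affine function of the double braiding. This yields bundles of exponentially large curvature, and a Bochner estimate for these bundles removes the quantum directions one at a time. What remains is a question about a compact group.

Several ingredients come from elsewhere. The construction of bimodule connections from factorisability is found in \cite{BM,BGKO}, and their relation with the Yang--Baxter equation is studied in \cite{CDOR}. Relation \eqref{eq:wick} below is of the Wick type considered in \cite{JSW}. The argument of \S5.1 adapts the Bochner--Kodaira method, the Shapovalov form, and the idea of approximation by Berezin transforms, as used in \cite{Ri,AKK}. In \S5.2 we use the Doplicher--Roberts theorem \cite{DR} and Weil's rigidity argument \cite{We}.

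The sections are arranged as follows. In \S2 we fix our conventions. In \S3 we construct the braiding, and in \S4 we compute curvature. In \S5 we prove a Rellich lemma for functions. In \S6 we combine it with a G\aa rding inequality to obtain the main result, in which $\haar$ is the Haar state.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.} \emph{For a factorisable CQH-Hermitian space over $B$, the following are equivalent:}
\begin{enumerate}
\item \emph{$\big(B,L^2(\Om^{(\bullet,0)}),D_{\del}\big)$ and $\big(B,L^2(\Om^{(0,\bullet)}),D_{\adel}\big)$ are spectral triples,}
\item \emph{$D_{\adel}$ is a Fredholm operator on $L^2(\Om^{(0,\bullet)})$,}
\item \emph{there is a constant $C$ with $\|b-\haar(b)1\|_2\le C\|\dd b\|_2$ for all $b\in B$.}
\end{enumerate}
\emph{These conditions hold whenever $H^0_{\dd}=\bC1$ and $H^1_{\dd}=0$.}
\medskip

Two examples show that connectedness alone is not enough, and that (3) does not imply (1) without factorisability. In \S7 we treat spaces with no classical directions, where we also compute the index. As a special case we obtain the spectral triples conjectured in \cite[\S7]{DOS1} for the irreducible quantum flag manifolds, wherever their metric is positive definite. We also answer the question of \cite[\S6]{DOS1} of whether the two triples of a pair have the same $K$-homology class.

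\section{Preliminaries}

This section collects the definitions we need, and restates the spectral problem for functions in terms of invariant sections.

\subsection{CQH-Hermitian Spaces}

We follow \cite[\S2]{DOS1}. Let $A\to H$ be a surjection of compact matrix quantum group algebras, with $A$ a domain, and put $B=A^{\mathrm{co}(H)}$. A \emph{CQH-Hermitian space} $\bH$ over $B$ consists of:
\begin{enumerate}
\item a covariant differential $*$-calculus $(\Om^\bullet,\dd)$ of total degree $2n>0$, which is a finite-dimensional object of Takeuchi's category ${}^A_B\mathrm{Mod}_0$,
\item a covariant complex structure $\Om^{(\bullet,\bullet)}$, with $\dd=\del+\adel$,
\item a coinvariant central real $(1,1)$-form $\sigma$ such that, for $L=\sigma\wedge(\cdot)$, the maps $L^{n-k}:\Om^k\to\Om^{2n-k}$ are bijective for $0\le k<n$.
\end{enumerate}
A $k$-form is \emph{primitive} if it is killed by $L^{n-k+1}$, where $k\le n$. The Hodge map is defined, for $\w$ primitive of bidegree $(a,b)$ and $k=a+b$, by
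\[
\ast_\sigma L^j\w=(-1)^{k(k+1)/2}\,i^{a-b}\frac{j!}{(n-j-k)!}\,L^{n-j-k}\w .
\]
It is required that $g_\sigma(\w,\nu)=\ast_\sigma(\ast_\sigma(\w^*)\wedge\nu)$ be positive definite on each $\Om^k$, and that $\int=\haar\circ\ast_\sigma$ vanish on exact $2n$-forms. For $\w$ as above, we have
\begin{equation}\label{eq:HR}
g_\sigma(\w^*,\w^*)=\frac{(-1)^{k(k+1)/2}\,i^{a-b}}{(n-k)!}\ast_\sigma\big(\sigma^{n-k}\wedge\w\wedge\w^*\big).
\end{equation}

We write $(\cdot,\cdot)=\haar\circ g_\sigma$ for the $L^2$-inner product and $\|\cdot\|_2$ for its norm. The following facts are proved in \cite{OB2,DOS2}.
\begin{itemize}
\item The bidegree and Lefschetz decompositions are orthogonal, and $\adel^\dagger=-\ast_\sigma\del\,\ast_\sigma$.
\item The operators $D_{\del}=\del+\del^\dagger$ and $D_{\adel}=\adel+\adel^\dagger$ are diagonalisable and essentially self-adjoint on $\Om^\bullet$. Their commutators with elements of $B$ are bounded.
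\item If $\bH$ is \emph{K\"ahler}, meaning $\dd\sigma=0$, then $D_{\del}^2=D_{\adel}^2=\frac12(\dd+\dd^\dagger)^2$.
\end{itemize}
The two triples in Theorem \ref{thm:main}, called the \emph{Dolbeault--Dirac pair}, are therefore even spectral triples exactly when the operators have compact resolvent. Exchanging $\Om^{(a,b)}$ with $\Om^{(b,a)}$, and $\sigma$ with $-\sigma$, gives the \emph{opposite} space, which has the same metric. We call $\bH$ \emph{connected} if $H^0_{\dd}=\bC1$.

\begin{defn}[\cite{OB1}]
We call $\bH$ \emph{factorisable} if multiplication gives isomorphisms
\[
\Om^{(a,0)}\ot_B\Om^{(0,b)}\simeq\Om^{(a,b)}\simeq\Om^{(0,b)}\ot_B\Om^{(a,0)},\qquad\text{for all }a,b.
\]
\end{defn}

Except in Example \ref{eg:nonfact}, we assume throughout that $\bH$ is factorisable. We put
\[
P=\Om^{(1,0)},\qquad \bP=\Om^{(0,1)},\qquad K=\Om^{(n,0)}.
\]
Since $K\ot_B\Om^{(0,n)}\simeq\Om^{2n}\simeq B$, the bimodule $K$ is invertible. Likewise $\Om^{(a,b)}=0$ if $a>n$ or $b>n$.

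\subsection{Homogeneous Bundles}

A \emph{bundle} is a finite-dimensional object of ${}^A_B\mathrm{Mod}_0$, and a \emph{morphism} is a covariant bimodule map. Tensor products of bundles are over $B$, and we often write $\phi$ for $\phi\ot1$. By Takeuchi's theorem, taking the \emph{fibre} $\Phi(W)=W/B^+W$ is a monoidal equivalence onto finite-dimensional $H$-comodules, with $W\simeq A\,\square_H\Phi(W)$. A left linear map descends to the fibres. Hence
\begin{equation}\label{eq:auto}
\text{every covariant left $B$-linear map of bundles is a morphism.}
\end{equation}

A \emph{metric} on $W$ is a morphism $W\ot\ol W\to B$, $w\ot\ol u\mapsto\langle w,u\rangle$, which is positive definite on the fibre. Tensor products have the metric $\langle w\ot x,u\ot y\rangle=\langle w\langle x,y\rangle,u\rangle$. Bundles with metrics form a rigid $C^*$-tensor category \cite[Chapter 2]{NT}. We write $\Tr$ for its spherical trace, $\tr_X$ for the partial trace over an outer factor $X$, and $|X|=\Tr(1_X)$.

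We identify $\Om^1$ with its conjugate through the $*$-map, and give it the metric $\langle\w,\nu\rangle=g_\sigma(\w^*,\nu^*)$. Put $g(\w\ot\nu)=\langle\w,\nu^*\rangle$. A morphism $\eta:W\to\Om^1\ot W'$ is determined by
\[
\eta^\sharp=(g\ot1)(1\ot\eta):\Om^1\ot W\to W'.
\]
The \emph{leg} of $\eta$ is the smallest subbundle $Z\subseteq\Om^1$ with $\eta(W)\subseteq Z\ot W'$. It is a quotient of $W\ot\ol{W'}$.

Each bundle also has an $L^2$-norm, from $W\subseteq L^2(A,\haar)\ot_{\bC}\Phi(W)$. On forms this is equivalent to $\|\cdot\|_2$. Since $A\ot_BW\simeq A\ot_{\bC}\Phi(W)$, any left $B$-linear map of bundles is right multiplication by a matrix over $A$. Elements of $A$ are analytic for the modular group of $\haar$, and so
\begin{equation}\label{eq:bounded}
\text{every left $B$-linear map of bundles is $L^2$-bounded.}
\end{equation}

\subsection{Connections}

A \emph{connection} is a covariant map $\nabla:W\to\Om^1\ot W$ with $\nabla(bw)=\dd b\ot w+b\nabla w$. Its $(1,0)$- and $(0,1)$-parts are denoted by $\nabla'$ and $\nabla''$. If $\phi$ is a morphism between bundles with connection, then
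\[
\nabla\phi:=\nabla\circ\phi-(1\ot\phi)\circ\nabla
\]
is a morphism by \eqref{eq:auto}. We call $\phi$ \emph{parallel} if $\nabla\phi=0$.

Put $\langle\w\ot w,u\rangle=\w\langle w,u\rangle$ for a form $\w$. A connection is \emph{unitary} if $\dd\langle w,u\rangle=\langle\nabla w,u\rangle+\langle\nabla u,w\rangle^*$. The $(1,0)$-part of this equation extends any $\nabla''$ to a unique unitary connection. For unitary connections, differentiating $\langle\phi w,u\rangle=\langle w,\phi^*u\rangle$ gives $\langle(\nabla\phi)w,u\rangle=\langle(\nabla\phi^*)u,w\rangle^*$. Equivalently,
\begin{equation}\label{eq:adj}
(\nabla\phi)^*=(\nabla\phi^*)^\sharp .
\end{equation}
Taking $\phi=1$, we see that two unitary connections differ by $e+f$, where $e:W\to P\ot W$ and $f:W\to\bP\ot W$ are morphisms with $f^\sharp=-e^*$. Adding any such $e+f$ preserves unitarity.

\subsection{Trivial Bundles and the Scalar Laplacian}\label{sub:trivial}

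A finite-dimensional unitary $A$-comodule $V$ gives a \emph{trivial bundle} $B\ot_{\bC}V\simeq A\,\square_HV$. We denote it again by $V$, and give it the flat unitary connection $\dd=\dd\ot1$. We call it \emph{irreducible} if the comodule is.

Suppose $\bH$ is connected. Then the parallel morphisms between trivial bundles are exactly the comodule maps. A $\dd$-stable subbundle has a parallel orthogonal projection, so an irreducible $V$ has no $\dd$-stable subbundles other than $0$ and $V$.

An \emph{invariant section} of $V$ is a morphism $v:B\to V$. Define
\[
\lambda(V)=\min\big\{\|\dd v\|^2 : v\in\Hom(B,V),\ \|v\|=1\big\},
\]
with $\lambda(V)=\infty$ if there is no such $v$. If $x_i$ is an orthonormal basis of the comodule $V$, the invariant sections are the elements $v=\sum_i\iota(x_i)^*\ot x_i$, for $\iota:V\to B$ a comodule map. They satisfy
\[
\|v\|^2=\sum\nolimits_i\|\iota(x_i)\|_2^2,\qquad \|\dd v\|^2=\sum\nolimits_i\|\dd\iota(x_i)\|_2^2 .
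\]
For irreducible $V$, it follows that $\lambda(V)$ is the least eigenvalue of $\dd^\dagger\dd$ on the $V$-isotypic component of $B$. That component is finite-dimensional. Hence $\dd^\dagger\dd$ has compact resolvent on $L^2(B)$ if and only if $\lambda$ is unbounded on every infinite set of inequivalent irreducibles.

\section{The Braiding of a Factorisable Complex Structure}

Let $\cD$ be the full subcategory of bundles generated by $P$ and $\bP$ under tensor products, direct sums, and subobjects. In this section we construct a braiding on $\cD$ and use it to decompose $P$.

\subsection{Bimodule Connections}

We begin by showing that connections in $\cD$ obey a right Leibniz rule.

\begin{lem}\label{lem:tau}
For each $W\in\cD$ there is a unique isomorphism $\tau_W:W\ot\Om^1\to\Om^1\ot W$ such that every connection on $W$ satisfies
\[
\nabla(wb)=\nabla(w)b+\tau_W(w\ot\dd b).
\]
It is the direct sum of maps $\tau'_W:W\ot P\to P\ot W$ and $\tau''_W:W\ot\bP\to\bP\ot W$. Moreover, $\tau_W$ is natural in $W$, and
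\[
\tau_{W\ot X}=\tau_W(1\ot\tau_X),\qquad \wedge\circ\tau_{\Om^1}=-\wedge .
\]
\end{lem}

\begin{proof}
By symmetry it is enough to construct $\tau''$. Call $W$ \emph{good} if it has a $\nabla''$ and a morphism $\tau''_W$ satisfying the $(0,1)$-part of the rule. Such a morphism is unique, since $\bP=B\adel B$. It does not depend on $\nabla''$, since two choices differ by a morphism. For a morphism $\phi$ of good bundles, right linearity of $\nabla''\phi$ says that $\tau''$ is natural.

Sums and summands of good bundles are good. So are tensor products, by the $(0,1)$-part of the formula
\begin{equation}\label{eq:tensor}
\nabla(w\ot x)=\nabla w\ot x+\tau_W(w\ot\nabla x).
\end{equation}
The bundle $P$ is good: identify $\Om^{(1,1)}$ with $\bP\ot P$, and take $\nabla''=\adel$ and $\tau''_P=-\wedge$. On $\bP$, define $\nabla''$ by
\[
(1\ot g)(\nabla''w\ot x)=\adel g(w\ot x)-(g\ot1)\big(w\ot(\tau''_P)^{-1}\nabla''x\big),\qquad w\in\bP,\ x\in P.
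\]
This is possible because the right side is right linear in $x$. Comparing the pairs $(wb,x)$ and $(w,bx)$ shows that $\bP$ is good, with $\tau''_{\bP}$ defined by $(1\ot g)\tau''_{\bP}=g\big(1\ot(\tau''_P)^{-1}\big)$. The defining formula now says that $\nabla''g=0$ on $\bP\ot P$.

Thus every object of $\cD$ is good. A natural multiplicative family on a rigid category is invertible, the inverse of $\tau_W$ being obtained from $\tau_{\ol W}$ by duality. Finally, $\dd-\wedge\circ\nabla:\Om^1\to\Om^2$ is left linear, and hence right linear. This gives the last identity.
\end{proof}

Tensor products will always carry the connection \eqref{eq:tensor}. For trivial bundles this is the trivial connection. For a unitary $\nabla$, differentiating $\langle wb,u\rangle=\langle w,ub^*\rangle$ gives
\[
\langle\tau_W(w\ot\w),u\rangle=\langle\tau_W(u\ot\w^*),w\rangle^*.
\]
Expanding $\dd\langle w\langle x,y\rangle,u\rangle$ with this identity shows that tensor products of unitary connections are unitary.

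\begin{prop}\label{prop:braid}
The category $\cD$ has a braiding $c$ with
\[
c_{W,P}=\tau'_W,\qquad c_{\bP,W}=(\tau''_W)^{-1},\qquad c_{X,Y}^*=c_{Y,X}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:tau}, the maps $c^1_{W,P}=\tau'_W$ form a half-braiding for $P$. Let $c^1_{W,\bP}$ be the dual half-braiding with respect to $g:P\ot\bP\to B$. Extend multiplicatively to $c^1_{W,Y}$, for words $Y$ in $P$ and $\bP$. Define $c^2_{X,W}$ in the same way from $c^2_{\bP,W}=(\tau''_W)^{-1}$. Then $c^1$ is natural in its first variable, and $c^2$ in its second.

Both families are multiplicative in each variable. Both are natural in each variable with respect to $g:P\ot\bP\to B$, which means that
\begin{equation}\label{eq:mates}
(1\ot g)\,c_{P,Y}=g\,(1\ot c_{\bP,Y}^{-1}),\qquad g\,(1\ot c_{X,\bP})=(1\ot g)\,c_{X,P}^{-1}.
\end{equation}
A family with these properties is determined by its value on any one pair of letters. Since $\wedge\circ\tau=-\wedge$, the maps $\tau'_{\bP}$ and $\tau''_P$ are mutually inverse, so $c^1_{\bP,P}=c^2_{\bP,P}$. Hence $c^1=c^2$. This family is natural in both variables, and so extends to a braiding of $\cD$.

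Take $x,y,z,t\in\Phi(P)$ and write $y\wedge t^*=-\sum_j a_j^*\wedge b_j$, with $a_j,b_j\in\Phi(P)$. By \eqref{eq:mates},
\begin{equation}\label{eq:cform}
\big\langle c_{P,P}(x\ot y),z\ot t\big\rangle=\sum\nolimits_j\langle x,a_j\rangle\langle b_j,z\rangle .
\end{equation}
Applying the $*$-map gives $t\wedge y^*=-\sum_j b_j^*\wedge a_j$, so $c_{P,P}$ is self-adjoint. The braidings $c_{X,Y}$ and $c_{Y,X}^*$ thus agree on $(P,P)$, and so they are equal.
\end{proof}

In particular, the double braiding $M_{X,Y}=c_{Y,X}c_{X,Y}$ is positive and invertible. The twist $\theta_X=\tr_X(c_{X,X})$ is a natural automorphism, and we have the standard ribbon identities \cite[\S8.10, \S8.13]{EGNO}
\begin{equation}\label{eq:ribbon}
\theta_{X\ot Y}=(\theta_X\ot\theta_Y)M_{X,Y},\qquad \Tr M_{\ol X,Y}=\Tr M_{X,\ol Y}=\Tr M_{X,Y}^{-1}.
\end{equation}
For simple $X$ the scalars $\theta_X$ and $\theta_{\ol X}$ agree, and $Y\mapsto\Tr(M_{X,Y})/|X|$ is multiplicative on tensor products.

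We say that $X$ \emph{centralises} $Y$ if $M_{X,Y}=1$, and that $X$ is \emph{transparent} if it centralises all of $\cD$. These properties pass to sums, subobjects, tensor products, and conjugates. Passing to the opposite space replaces $c_{X,Y}$ by $c_{Y,X}^{-1}$, and $\theta$ by $\theta^{-1}$.

\subsection{Classical and Quantum Directions}

We now bring in positivity of the Hermitian structure.

\begin{lem}\label{lem:pos}
The twist is positive. The operator $c_{P,P}$ is positive definite on the kernel of $\wedge:P\ot P\to\Om^{(2,0)}$, and equals $-1$ on its orthogonal complement.
\end{lem}

\begin{proof}
Formula \eqref{eq:HR} for one-forms, together with $\wedge\circ c_{\bP,P}=-\wedge$, gives $g\,c_{\bP,P}=g$. For simple $X\subseteq P$, the restrictions of $g$ to $X\ot\ol X$ and $\ol X\ot X$ are positive multiples of the two standard evaluations. The braiding takes one of these to $\theta_X^{-1}$ times the other. So $\theta_P>0$, and the twist is positive on $\cD$ by \eqref{eq:ribbon}.

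Taking adjoints in $\wedge\circ c_{P,P}=-\wedge$ shows that $c_{P,P}=-1$ on $(\ker\wedge)^\perp$. For the remaining claim we work in the fibres $\Lambda^{a,b}=\Phi(\Om^{(a,b)})$. The Lefschetz isomorphisms and factorisability give
\[
\dim\Lambda^{0,n-j}=\dim\Lambda^{j,n}=\dim\Lambda^{j,0}.
\]
Let $\zeta$ span $\Lambda^{0,n}$. By \eqref{eq:HR}, every non-zero element of $\Lambda^{0,1}$ pairs non-trivially with $\Lambda^{n,n-1}=\Lambda^{n,0}\wedge\Lambda^{0,n-1}$. So the pairing $\Lambda^{0,n-1}\ot\Lambda^{0,1}\to\bC\zeta$ is perfect. For $x\in\Lambda^{1,0}$, define $\nu_x\in\Lambda^{0,n-1}$ by $\nu_x\wedge t^*=\langle x,t\rangle\zeta$. Then $J(x\ot y)=\nu_x\wedge y$ is a bijection onto $\Lambda^{1,n-1}$. By \eqref{eq:cform},
\[
J\xi\wedge(J\xi)^*=-\langle c_{P,P}\xi,\xi\rangle\,\zeta\wedge\zeta^* .
\]
The constants in \eqref{eq:HR} for the bidegrees $(1,n-1)$ and $(0,n)$ differ by a sign. Hence $\langle c_{P,P}\xi,\xi\rangle>0$ whenever $J\xi$ is primitive and non-zero. The primitive forms have codimension $\dim\Lambda^{0,n-2}=\dim\Lambda^{2,0}$. So $c_{P,P}$ has at least $\dim\ker\wedge$ positive eigenvalues, which proves the claim.
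\end{proof}

\begin{defn}
Let $P_0$ be the largest transparent subbundle of $P$, and fix an orthogonal decomposition
\[
P=P_0\oplus P_1\oplus\dots\oplus P_r,
\]
with $P_1,\dots,P_r$ simple. We call $P_0$ the \emph{classical part}, and $P_1,\dots,P_r$ the \emph{quantum directions}. Put $Q_\al=P_\al\oplus\bP_\al$ and $Q^\al=\bigoplus_{\beta\ne\al}Q_\beta$.
\end{defn}

\begin{cor}\label{cor:split}
For $\al\ge1$, the bundle $P_\al$ centralises $Q^\al$, but does not centralise itself. Moreover,
\[
\ker\wedge\cap(Q^\al\ot\Om^1)\subseteq Q^\al\ot Q^\al,\qquad \ker\wedge\cap(Q_0\ot Q_0)=\ker(1-c_{Q_0,Q_0}).
\]
\end{cor}

\begin{proof}
For $\beta\ne\al$, the operator $c_{P,P}$ interchanges $P_\al\ot P_\beta$ and $P_\beta\ot P_\al$. Its spectrum on their sum is therefore symmetric about zero. By Lemma \ref{lem:pos} it lies in $\{\pm1\}$, so $M_{P_\al,P_\beta}=1$. As $P_\al$ is not transparent, it cannot also centralise itself.

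Lemma \ref{lem:pos}, its analogue for the opposite space, and factorisability together show that $\ker\wedge=\mathrm{im}(1+\tau_{\Om^1})$ on $\Om^1\ot\Om^1$. The map $\tau_{\Om^1}$ sends $Q_\beta\ot Q_\gamma$ to $Q_\gamma\ot Q_\beta$, and squares to $1$ there unless $\beta=\gamma\ge1$. Both remaining claims follow.
\end{proof}

\section{Curvature in the Quantum Directions}

In this section we single out a class of connections and compute their curvature. We then show that no quantum direction is flat.

\subsection{Canonical Connections}

The $(1,1)$-part of the curvature of a connection on $W$ is the morphism
\[
R_W=\nabla''\circ\nabla'-\tau''_P\circ\nabla'\circ\nabla'':W\to\bP\ot P\ot W.
\]
Here $P$ carries $\nabla''=\adel$, and $\bP$ carries $\nabla'=\del$. Put $\Theta_W=R_W^\sharp\in\End(P\ot W)$. For a unitary connection, the identity $\dd^2\langle w,u\rangle=0$ says that $\Theta_W$ is self-adjoint.

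\begin{lem}\label{lem:product}
For arbitrary connections on $W,X\in\cD$, we have $\nabla''c_{W,P}=0$ and
\begin{equation}\label{eq:product}
\Theta_{W\ot X}=\Theta_W+c_{W,P}(1\ot\Theta_X)c_{P,W}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:tensor}, the element $\nabla''\nabla'(w\ot x)$ equals
\begin{multline*}
\nabla''\nabla'w\ot x+\tau''_{P\ot W}(\nabla'w\ot\nabla''x)+(1\ot\tau'_W)(\nabla''w\ot\nabla'x)\\
+(1\ot\tau'_W)\tau''_W(w\ot\nabla''\nabla'x)+(\nabla''\tau'_W)(w\ot\nabla'x).
\end{multline*}
Subtract $\tau''_P$ applied to the same expression with the primes interchanged. The terms containing first derivatives of both $w$ and $x$ cancel, because $\tau''_P\tau'_{\bP}=1$. By naturality, $\tau''_P(1\ot\tau''_W)\tau'_W=(1\ot\tau'_W)\tau''_W(1\ot\tau''_P)$. We obtain
\[
R_{W\ot X}(w\ot x)=R_Ww\ot x+(1\ot\tau'_W)\tau''_W(w\ot R_Xx)+\Xi(w\ot\nabla x),
\]
where $\Xi$ is the morphism on $W\ot\Om^1$ with components $\nabla''\tau'_W$ and $-\tau''_P\nabla'\tau''_W$.

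Now take $X=B$. Right linearity of $R_W$ gives $\Xi(w\ot\dd b)=0$, so $\Xi=0$. This proves the first claim. Applying $\sharp$ and using \eqref{eq:mates} proves the second.
\end{proof}

\begin{defn}
A connection on $W\in\cD$, or its $(0,1)$-part, is \emph{canonical} if $\nabla''c_{X,W}=0$ for every $X\in\cD$ and every connection on $X$.
\end{defn}

\begin{lem}\label{lem:canonical}
\begin{enumerate}
\item Every $W\in\cD$ has a canonical unitary connection, and tensor products of canonical connections are canonical.
\item If $\phi$ is a morphism between bundles with canonical unitary connections, then the leg of $\nabla\phi$ lies in $Q_0$.
\item Every connection on a transparent bundle is canonical.
\item For canonical unitary connections on $X$ and $W$, the morphism $c_{X,W}$ is parallel.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The property passes to tensor products by the hexagon identity, and to sums and compressions by naturality. It holds for $P$ by Lemma \ref{lem:product}. Give $\bP$ the connection with $\nabla''g=0$ from Lemma \ref{lem:tau}. Differentiating $g(1\ot c_{X,P})c_{X,\bP}=1\ot g$, and using non-degeneracy of $g$, gives $\nabla''c_{X,\bP}=0$. So every $W$ has a canonical $\nabla''$, which we extend to a unitary connection.

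(2) For a morphism $f:W\to\bP\ot W'$, naturality gives
\[
\delta_X(f):=f\,c_{X,W}-(1\ot c_{X,W'})\tau''_X(1\ot f)=(1\ot c_{X,W'})\big(c_{X,\bP}-c_{\bP,X}^{-1}\big)(1\ot f).
\]
This vanishes for all $X$ exactly when the leg of $f$ is transparent. Differentiating $\phi\,c_{X,W}=c_{X,W'}(1\ot\phi)$ gives $\delta_X(\nabla''\phi)=0$. The claim for $\nabla'\phi$ follows by applying this to $\phi^*$ and using \eqref{eq:adj}.

(3) Adding $f$ to $\nabla''$ adds $\delta_X(f)$ to $\nabla''c_{X,W}$. The leg of $f$ is a quotient of $W\ot\ol W$, so it is transparent.

(4) Both $c_{X,W}$ and its adjoint $c_{W,X}$ are killed by $\nabla''$. Now use \eqref{eq:adj}.
\end{proof}

\subsection{The Curvature Formula}

Fix $\al\ge1$. Write a unitary connection on $W\in\cD$ as $\nabla^{\mathrm{can}}+e+f$, with $\nabla^{\mathrm{can}}$ canonical and unitary. Let
\[
e_\al:W\to P_\al\ot W
\]
be the corresponding component of $e$. By Lemma \ref{lem:canonical}(2), it does not depend on the choice of $\nabla^{\mathrm{can}}$. The same lemma shows that, for a morphism $\phi$, the $P_\al$-component of $\nabla\phi$ is $e_\al\phi-(1\ot\phi)e_\al$. Likewise, the $\bP_\al$-component vanishes exactly when $e_\al^*(1\ot\phi)=\phi e_\al^*$. On tensor products,
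\begin{equation}\label{eq:etensor}
e_\al^{W\ot X}=e_\al^W\ot1+c_{W,P_\al}(1\ot e_\al^X).
\end{equation}
Let $\Theta^\al_W$ be the compression of $\Theta_W$ to $P_\al\ot W$, and put $\theta_\al=\theta_{P_\al}$.

\begin{prop}\label{prop:curv}
There is a real number $a_\al$ such that every unitary connection on every $W\in\cD$ satisfies
\[
\Theta^\al_W=a_\al(M_{P_\al,W}-1)+e_\al e_\al^*-(1\ot e_\al^*)\,c_{P_\al,P_\al}(1\ot e_\al).
\]
In particular, if $\Theta_W^\al=0$, as is the case for a trivial bundle, then
\begin{equation}\label{eq:wick}
e_\al e_\al^*=(1\ot e_\al^*)\,c_{P_\al,P_\al}(1\ot e_\al)+a_\al(1-M_{P_\al,W}).
\end{equation}
\end{prop}

\begin{proof}
First let $W$ and $X$ carry canonical unitary connections. For $T\in\End(P_\al\ot X)$, define an endomorphism of $P_\al\ot W\ot X$ by
\[
\widetilde T=(1\ot c_{X,W})(T\ot1_W)(1\ot c_{X,W})^{-1}.
\]
By \eqref{eq:product} and naturality,
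\begin{align*}
\Theta^\al_{W\ot X}&=\Theta^\al_W+M_{P_\al,W}\widetilde\Theta^\al_X,\\
(1\ot c_{X,W})\,\Theta^\al_{X\ot W}\,(1\ot c_{X,W})^{-1}&=\widetilde\Theta^\al_X+\Theta^\al_W\widetilde M_{P_\al,X}.
\end{align*}
The left sides agree, since $c_{X,W}$ is parallel. Hence
\[
(M_{P_\al,W}-1)\widetilde\Theta^\al_X=\Theta^\al_W(\widetilde M_{P_\al,X}-1).
\]
Take the partial trace over $X$. By naturality $\tr_X\widetilde T=\tr_X(T)\ot1_W$, which is the scalar $\Tr(T)/|P_\al|$. Now choose $X=Q_\al$, and write $M=M_{P_\al,P_\al}$. This operator is positive and different from $1$, so by \eqref{eq:ribbon},
\[
\Tr(M_{P_\al,X}-1)=\Tr(M+M^{-1}-2)>0.
\]
This proves the formula for canonical connections, with $a_\al=\Tr(\Theta_X^\al)/\Tr(M_{P_\al,X}-1)$.

Adding $e+f$ to a canonical unitary connection $\nabla$ adds
\[
\nabla''e-\tau''_P\nabla'f+\tau''_P(1\ot f)e-(1\ot e)f
\]
to $R_W$. By \eqref{eq:mates} and $f^\sharp=-e^*$, it therefore adds
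\[
S+S'-(1\ot e^*)c_{P,P}(1\ot e)+ee^*
\]
to $\Theta_W$, where $S=(\nabla''e)^\sharp$ is linear in $e$ and $S'$ is conjugate linear in $e$. The sum is self-adjoint for every complex multiple of $e$, so $S'=S^*$. By Lemma \ref{lem:canonical}(2), $S$ vanishes on $P_\al\ot W$. Thus both $S$ and $S'$ disappear under compression.
\end{proof}

\subsection{Non-Flatness and Gradings}

From here to the end of \S5 we assume that $\bH$ is connected. Let $V$ be a trivial bundle, and $Y$ its largest subbundle belonging to $\cD$. The morphism $Y\to\Om^1\ot V/Y$ induced by $\dd$ must vanish, so $Y$ is $\dd$-stable. Hence an irreducible $V$ lies in $\cD$ as soon as it has a non-zero subbundle in $\cD$. This applies in particular when $\lambda(V)<\infty$.

\begin{prop}\label{prop:sign}
For every $\al\ge1$, we have $a_\al(\theta_\al-1)>0$.
\end{prop}

\begin{proof}
Write $e=e_\al$ and $X=P_\al$. Since $P=B\del B$, some trivial bundle $V\in\cD$ has $e\ne0$. Adding its conjugate, we may assume that $V\simeq\ol V$. The leg of $e$ is $X$, so $X$ is a quotient of $V\ot\ol V$. Thus $V$ does not centralise $X$.

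The partial trace of \eqref{eq:wick} over $X$ is
\begin{equation}\label{eq:traced}
\tr_X(ee^*)=\theta_\al\,e^*e+a_\al\tr_X(1-M_{X,W}).
\end{equation}
Taking $W=V$ and the full trace gives
\[
(\theta_\al-1)\Tr(e^*e)=\tfrac12a_\al\Tr\big(M_{X,V}+M_{X,V}^{-1}-2\big).
\]
Both traces are positive. So it remains to exclude the case $a_\al=0$, $\theta_\al=1$.

Suppose this case occurs, and give $X$ a canonical unitary connection. By \eqref{eq:product}, both $X\ot V$ and $V\ot X$ have $\Theta^\al=0$. By \eqref{eq:etensor}, their operators $e_\al$ are $e'=c_{X,X}(1\ot e)$ and $e''=e\ot1$. By naturality, $\phi=c_{X,V}$ satisfies $e''\phi=(1\ot\phi)e'$.

We now argue as in Fuglede's theorem for matrices, using the inner product given by $\Tr$. By \eqref{eq:traced}, the morphisms $(1\ot\phi)e'$ and $e'\phi^*$ have the same norm. So do $e''\phi$ and $(1\ot\phi^*)e''$. By cyclicity of the trace, the inner product of $(1\ot\phi)e'$ with $e''\phi$ equals that of $e'\phi^*$ with $(1\ot\phi^*)e''$. Hence $e'\phi^*=(1\ot\phi^*)e''$.

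Since $\phi^*=c_{V,X}$, composing this identity with $c_{X,X}$ gives
\[
M_{X,X}(1\ot e)c_{V,X}=(1\ot e)c_{V,X}.
\]
The leg of $e$ is $X$, so $M_{X,X}=1$. This contradicts Corollary \ref{cor:split}.
\end{proof}

\begin{cor}\label{cor:grading}
Let $\al\ge1$.
\begin{enumerate}
\item We have $M_{P_\al,K}=\theta_\al^2$.
\item The tensor category $\cD$ has a $\mathbb Z$-grading $\deg_\al$ in which $P_\al$ has degree $1$ and $Q^\al$ has degree $0$.
\item On a trivial bundle $V\in\cD$, the morphism $(1\ot e_\al)e_\al$ takes values in $(\ker\wedge)\ot V$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) As $K$ is invertible, $M_{W,K}=s_W\ot1$ for a positive natural automorphism $s$ satisfying $s_{W\ot X}=s_W\ot s_X$. The multiplication $m:P\ot\Om^{(n-1,0)}\to K$ is a perfect pairing, being conjugate to the one in Lemma \ref{lem:pos}. So $m$ is non-zero on $P_\al\ot Y$, for some subbundle $Y\simeq\bP_\al\ot K$.

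Each elementary braiding changes the sign of $\wedge:P^{\ot n}\to K$, so $mM_{P_\al,Y}=m$. By \eqref{eq:ribbon}, this gives $\theta_K=\theta_\al\theta_Y$. Also by \eqref{eq:ribbon}, $\theta_Y=\theta_\al\theta_Ks_{P_\al}^{-1}$. Hence $s_{P_\al}=\theta_\al^2$.

(2) Define the degree of a word in the $P_\beta$ and $\bP_\beta$ by counting letters. Suppose two words of different degrees admit a non-zero morphism. Using duality and the braiding, we find a simple $Z$ contained both in a word in $P_\al,\bP_\al$ of degree $k\ne0$, and in a word in the other letters. By Corollary \ref{cor:split}, $Z$ is transparent. Then $1=s_Z=\theta_\al^{2k}$, contradicting Proposition \ref{prop:sign}.

(3) Let $V_k$ be the part of $V$ of degree $k$, and choose $\nabla^{\mathrm{can}}$ preserving each $V_k$. Then $\dd$ maps $V_k$ to $\Om^1\ot(V_{k-1}\oplus V_k\oplus V_{k+1})$, and its component in $\Om^1\ot V_{k-1}$ is $e_\al$. The claim is the component of $\dd^2=0$ in $\Om^2\ot V_{k-2}$.
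\end{proof}

\section{A Rellich Lemma for the Scalar Laplacian}

In this section we study infinite sets of irreducible comodules on which $\lambda$ is bounded. We first show that any such set gives rise to one consisting of transparent bundles. We then treat that case by Lie theory.

\subsection{Removing the Quantum Directions}

Fix $\al\ge1$. In the first two results we abbreviate $X=P_\al$, $e=e_\al$, $a=a_\al$, and $c=c_{X,X}$. We write $\dd_\al$ for the $Q_\al$-component of $\dd$. All trivial bundles in this subsection belong to $\cD$.

\begin{lem}\label{lem:shap}
Let $E$ be simple, and let $x_i:E\to V_i$, for $i=1,2$, be isometries into trivial bundles with $ex_i=0$. Then there is a partial isometry $\phi:V_1\to V_2$ with $\phi x_1=x_2$ and $\dd_\al\phi=0$.
\end{lem}

\begin{proof}
Define $x_i^{(m)}:X^{\ot m}\ot E\to V_i$ by $x_i^{(0)}=x_i$ and $x_i^{(m+1)}=e^*(1\ot x_i^{(m)})$. By \eqref{eq:wick} and induction,
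\[
e\,x_i^{(m+1)}=(1\ot x_i^{(m)})N_m,
\]
where $N_0=a(1-M_{X,E})$ and $N_m=c(1\ot N_{m-1})+a(1-M_{X,X^{\ot m}\ot E})$. The operators $N_m$ do not depend on $i$. Nor do the Gram operators $G_m=x_i^{(m)*}x_i^{(m)}$, since $G_0=1$ and $G_{m+1}=(1\ot G_m)N_m$.

For different $m$ the images have different degrees, and so are orthogonal. Hence there is a partial isometry $\phi$ with $\phi x_1^{(m)}=x_2^{(m)}$ for all $m$, vanishing on the orthogonal complement of these images. The two recursions show that the sum of the images is stable under $e$ and $e^*$, and that $\phi$ intertwines both operators there. The orthogonal complement is then stable too. Thus $\dd_\al\phi=0$.
\end{proof}

The next proposition is the central estimate of the paper.

\begin{prop}\label{prop:bochner}
Suppose that $\theta_\al<1$, and let $U$ be a trivial bundle with $e\ne0$. There are numbers $\gamma_k$ tending exponentially to infinity, and isometries $\iota_k:E_k\to U^{\ot k}$ with $E_k$ simple, having the following property.

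If $v$ is a unit invariant section of a trivial bundle $V$ with $\|\dd v\|^2<\gamma_k/2$, then there is a morphism $\phi:U^{\ot k}\to V\ot U^{\ot k}$ such that
\[
\|\phi\|\le1,\qquad \dd_\al\phi=0,\qquad (v\ot\iota_k)^*\phi\,\iota_k\ge\tfrac12 .
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:sign}, we have $a<0$.

\emph{Step 1: the bundles $E_k$.} Let $j$ be minimal such that $e\neq0$ on the part of $U$ of degree $j+1$. The part of degree $j$ is then killed by $e$, and contains a simple $E$ with $e^*(X\ot E)\ne0$. Compressing \eqref{eq:wick} to $X\ot E$ gives $M_{X,E}\ge1$ and $M_{X,E}\ne1$. Put
\[
\chi(W)=\frac{\Tr M_{\ol X,W}}{|X|\,|W|}.
\]
By \eqref{eq:ribbon}, $\rho:=\chi(E)<1$. The number $\chi(E^{\ot k})=\rho^k$ is a weighted average of the values of $\chi$ on simple subbundles. So we can choose a simple $E_k\subseteq E^{\ot k}$ with $\chi(E_k)\le\rho^k$. By \eqref{eq:etensor}, its inclusion $\iota_k$ satisfies $e\iota_k=0$.

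Let $Y\subseteq\ol X\ot E_k$ be simple. Then $E_k$ embeds in $X\ot Y$, so $|E_k|\le|X||Y|$. The positive operator $M_{\ol X,E_k}$ acts on $Y$ by a scalar $\mu_Y$, and $\mu_Y|Y|\le\rho^k|X||E_k|$. Hence
\begin{equation}\label{eq:mu}
\frac{\theta_Y}{\theta_\al\theta_{E_k}}=\mu_Y\le|X|^2\rho^k .
\end{equation}

\emph{Step 2: a spectral gap.} Put $\gamma_k=|a|\big(|X|^{-2}\rho^{-k}-1\big)$. Let $W$ be a trivial bundle and $y\in\Hom(E_k,W)$. By \eqref{eq:wick},
\[
\|e^*ey\|^2=\big((1\ot e)ey\big)^*c\,\big((1\ot e)ey\big)+|a|\,(ey)^*(M_{X,W}-1)(ey).
\]
The first term is non-negative, by Corollary \ref{cor:grading}(3) and Lemma \ref{lem:pos}. For the second, decompose $W$ orthogonally into simple subbundles $Y$. If the component $E_k\to X\ot Y$ of $ey$ is non-zero, then $Y$ embeds in $\ol X\ot E_k$. On this component $M_{X,Y}$ acts by
\[
\frac{\theta_{E_k}}{\theta_\al\theta_Y}=\theta_\al^{-2}\mu_Y^{-1}\ge|X|^{-2}\rho^{-k},
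\]
where we used \eqref{eq:mu}. Thus $\|e^*ey\|^2\ge\gamma_k\|ey\|^2$. So every non-zero eigenvalue of $e^*e$ on $\Hom(E_k,W)$ is at least $\gamma_k$.

\emph{Step 3: the morphism $\phi$.} Take $W=V\ot U^{\ot k}$ and $y=v\ot\iota_k$. By \eqref{eq:etensor} we have $ey=ev\ot\iota_k$, so $\|ey\|^2\le\|\dd v\|^2<\gamma_k/2$. By Step 2, the projection $y_0$ of $y$ onto the kernel of $e$ satisfies $\|y_0\|^2\ge\frac12$. Apply Lemma \ref{lem:shap} to $\iota_k$ and $y_0/\|y_0\|$. The resulting $\phi$ has $y^*\phi\iota_k=\|y_0\|\ge\frac12$.
\end{proof}

\begin{lem}\label{lem:kernel}
If an irreducible trivial bundle $V$ has a non-zero invariant section $v$ with $\dd_\al v=0$, then $V$ centralises $P_\al$.
\end{lem}

\begin{proof}
Let $Y\subseteq V$ be the largest subbundle which centralises $P_\al$ and satisfies $\dd_\al Y\subseteq Q_\al\ot Y$. It contains the image of $v$. The connection induces a morphism $Y\to Q^\al\ot V/Y$. Let $Y'\supseteq Y$ be minimal such that its image lies in $Q^\al\ot Y'/Y$. Then $Y'/Y$ is a quotient of $Q^\al\ot Y$, so $Y'$ centralises $P_\al$.

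The morphism $\psi:Y'\to\Om^1\ot V/Y'$ induced by $\dd$ vanishes on $Y$. For $y\in Y$, the element $(1\ot\psi)\dd y$ therefore lies in $Q^\al\ot\Om^1\ot V/Y'$. It is killed by $\wedge$, because $\dd^2y=0$. By Corollary \ref{cor:split}, it lies in $Q^\al\ot Q^\al\ot V/Y'$. Minimality of $Y'$ now forces the $Q_\al$-component of $\psi$ to vanish, and so $Y'=Y$ by maximality of $Y$. Thus $Y$ is $\dd$-stable, and equals $V$.
\end{proof}

\begin{prop}\label{prop:reduce}
If $\lambda$ is bounded on an infinite set of inequivalent irreducibles, then it is bounded on such a set consisting of transparent bundles.
\end{prop}

\begin{proof}
Let $\mathcal C_\al$ be the class of trivial bundles in $\cD$ which centralise $P_1,\dots,P_\al$. It is closed under tensor products, conjugates, and subcomodules. Suppose that $\lambda\le t$ on an infinite set of irreducibles in $\mathcal C_{\al-1}$. It suffices to produce a similar set, with a possibly larger bound, in $\mathcal C_\al$. This assertion is the same for the opposite space, so we may assume that $\theta_\al<1$.

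If $e_\al=0$ throughout $\mathcal C_{\al-1}$, then $\mathcal C_\al=\mathcal C_{\al-1}$, by \eqref{eq:wick} and $a_\al\neq0$. Otherwise apply Proposition \ref{prop:bochner} with $U\in\mathcal C_{\al-1}$. Fix $k$ with $\gamma_k>2t$, put $Z=U^{\ot k}$, and let $\varepsilon:B\to Z\ot\ol Z$ be a comodule coevaluation. The map $T\mapsto(T\ot1)\varepsilon$ is a bijection $\End(Z)\to\Hom(B,Z\ot\ol Z)$. So there is an invariant section $u$ of $Z\ot\ol Z$ with
\[
u^*(T\ot1)\varepsilon=\iota_k^*T\iota_k,\qquad\text{for all }T\in\End(Z).
\]

Let $V$ belong to our set, and choose a unit invariant section $v$ with $\|\dd v\|^2\le t$. With $\phi$ as in Proposition \ref{prop:bochner}, the invariant section $w=(\phi\ot1)\varepsilon$ of $V\ot Z\ot\ol Z$ satisfies
\[
\dd_\al w=0,\qquad \|w\|\le\|\varepsilon\|,\qquad (v\ot u)^*w\ge\tfrac12 .
\]
Let $\Pi$ be the orthogonal projection onto the sum of the irreducible subcomodules lying in $\mathcal C_\al$. It is parallel, and $\Pi w=w$ by Lemma \ref{lem:kernel}. Also $\dd(v\ot u)=\dd v\ot u+(1\ot v\ot1)\dd u$, by naturality of $\tau$. Hence
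\[
\|\Pi(v\ot u)\|\ge\frac1{2\|\varepsilon\|},\qquad \|\dd\,\Pi(v\ot u)\|\le\sqrt t\,\|u\|+\|\dd u\| .
\]
So $V\ot Z\ot\ol Z$ contains an irreducible $V'\in\mathcal C_\al$ with $\lambda(V')$ bounded independently of $V$. By duality, $V$ is a subcomodule of $V'\ot Z\ot\ol Z$. Each $V'$ therefore arises from only finitely many $V$.
\end{proof}

\subsection{The Classical Directions}

Let $\mathcal S\subseteq\cD$ be generated by $P_0$ and $\bP_0$. On $\mathcal S$ the braiding is a unitary symmetry, and the twist, being positive, is $1$. The Doplicher--Roberts theorem \cite{DR} states that a rigid symmetric $C^*$-tensor category with simple unit and trivial twist is the representation category of a compact group. So we have a unitary symmetric equivalence $F:\mathcal S\to\mathrm{Rep}(\Gamma)$. The group $\Gamma$ acts faithfully on $F(P_0)$, and hence is a Lie group.

Let $\mathcal T$ be the category of trivial bundles in $\mathcal S$, with comodule maps as morphisms. On a transparent trivial bundle $V$, the map $Y\to\Om^1\ot V/Y$ induced by $\dd$ has its leg in $Q_0$, for every subbundle $Y$. So the largest subbundle of $V$ belonging to $\mathcal S$ is $\dd$-stable. Hence $\mathcal T$ contains every transparent irreducible $V$ with $\lambda(V)<\infty$.

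By Lemma \ref{lem:canonical}(3) and (4), the braiding between objects of $\mathcal T$ is parallel. So $\mathcal T$ is symmetric, with symmetric fibre functor $F$. Tannaka--Krein duality identifies $\mathcal T$ with $\mathrm{Rep}(G)$, for a compact group $G$ with a homomorphism $\Gamma\to G$. Let $\mathfrak g$ be the inverse limit of the complexified Lie algebras of the Lie quotients of $G$. Let $\mathfrak l\subseteq\mathfrak g$ be the image of the complexified Lie algebra of $\Gamma$.

\begin{lem}\label{lem:lie}
Let $\w^a$ be an orthonormal basis of $F(Q_0)$. There are $X_a\in\mathfrak g$ such that
\begin{equation}\label{eq:X}
F(\dd\phi)=\sum\nolimits_a\w^a\ot[X_a,F\phi]
\end{equation}
for every bundle morphism $\phi$ between objects of $\mathcal T$. The space $\mathfrak k=\mathfrak l+\mathrm{span}\{X_a\}$ is a Lie subalgebra of $\mathfrak g$, stable under $\Gamma$ and under taking adjoints.
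\end{lem}

\begin{proof}
We identify invariant sections of $V$ with $\Gamma$-fixed vectors in $F(V)$. Write $F(\dd v)=\sum_a\w^a\ot\delta_a(v)$. The maps $\delta_a$ commute with $G$-maps and satisfy
\[
\delta_a(v\ot u)=\delta_a(v)\ot u+v\ot\delta_a(u).
\]
By the Peter--Weyl theorem, they define point derivations, at the identity coset, of the algebra of representative functions on $G/\Gamma$. The space of such derivations is $\mathfrak g/\mathfrak l$. This is standard for Lie groups, and passes to $G$ because inverse limits of finite-dimensional spaces are exact. So $\delta_a$ is the restriction of some $X_a\in\mathfrak g$. Moreover, any element of $\mathfrak g$ which kills all $\Gamma$-fixed vectors lies in $\mathfrak l$. Formula \eqref{eq:X} follows by regarding $\phi:V\to V'$ as an invariant section of $V'\ot\ol V$.

Since $F(\dd v)$ is $\Gamma$-fixed, $\mathfrak k$ is $\Gamma$-stable. Equation \eqref{eq:adj} for $\phi=v$ reads $X_av=-\sum_b\ol{g^{ab}}X_b^*v$, where $(g^{ab})$ is the invertible matrix of $F(g)$. So $\mathfrak k$ is stable under adjoints.

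It remains to show that $[X_a,X_b]\in\mathfrak k$. Let $Q\subseteq Q_0$ be the sum of the legs of all the morphisms $\dd v$. It is a quotient of an object $V_1\in\mathcal T$, so there is an isometry $j:Q\to V_1$. Give $Q$ the compressed connection $\nabla$, and consider the morphism $T=\dd-\wedge\circ\nabla:Q\to\Om^2$. Since $\wedge\circ\tau=-\wedge$, the equation $\dd^2v=0$ reads $\wedge\,\nabla(\dd v)=-T\,\dd v$.

By Corollary \ref{cor:split}, there is a morphism $\ell:\Om^2\to Q\ot Q$ with $\ell\circ\wedge=1-c_{Q,Q}$ on $Q\ot Q$. Thus
\[
(1-c_{Q,Q})\nabla(\dd v)=-\ell T\,\dd v,
\]
which is an equation in $\mathcal S$. Applying \eqref{eq:X} to the invariant section $(j\ot1)\dd v$ gives
\[
F(\nabla\dd v)=\sum\nolimits_{a,b}\w^b\ot\big(j^*X_bj\,\w^a\ot X_av+\w^a\ot X_bX_av\big).
\]
Here, without changing $\mathfrak k$, we have adapted the basis to $F(Q)$ and taken $X_a=0$ for $\w^a\notin F(Q)$. Antisymmetrising, we find that $[X_b,X_a]v$ is a linear combination of the vectors $X_mv$, with coefficients independent of $V$ and $v$. Hence $[X_b,X_a]\in\mathfrak k$.
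\end{proof}

\begin{thm}\label{thm:rellich}
Let $\bH$ be connected and factorisable. If $\dd^\dagger\dd$ does not have compact resolvent on $L^2(B)$, then
\begin{enumerate}
\item $P_0\ne0$,
\item the non-zero eigenvalues of $\dd^\dagger\dd$ accumulate at zero,
\item $H^1_{\dd}\ne0$.
\end{enumerate}
\end{thm}

\begin{proof}
By \S\ref{sub:trivial} and Proposition \ref{prop:reduce}, there are inequivalent irreducibles $V_1,V_2,\ldots\in\mathcal T$ with $\lambda(V_m)$ bounded.

(1) If $P_0=0$, then all their invariant sections are parallel by \eqref{eq:X}. Each $V_m$ would then be the trivial comodule.

(2) The finite-dimensional Lie algebra $\mathfrak k$ acts faithfully on some unitary representation of $G$. So its skew-adjoint part has an inner product which is invariant under the adjoint action and under $\Gamma$. Let $Y_i$ be an orthonormal basis. By \eqref{eq:X}, an operator commuting with $\Gamma$ and $\mathfrak k$ comes from a comodule map. Thus $F(V_m)$ is irreducible under $\Gamma$ and $\mathfrak k$ together, and the Casimir $-\sum_iY_i^2$ acts on it by a scalar. Evaluating on a unit $\Gamma$-fixed vector shows that this scalar is at most a constant times $\lambda(V_m)$. Hence each element of $\mathfrak k$ has uniformly bounded norm on the spaces $F(V_m)$.

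A compact Lie algebra is the sum of an abelian and a semisimple ideal. The irreducible $\mathfrak k$-submodules of the $F(V_m)$ therefore have bounded dimension. Each $F(V_m)$ is a sum of at most $|\pi_0(\Gamma)|$ translates of one of them, so its dimension is bounded too. Since $\mathfrak l$ acts with bounded norm, only finitely many $\Gamma$-modules occur.

Passing to a subsequence, we may identify all the $V_m$ isometrically with one bundle $W$. We may also assume that the operators by which $X_a$ acts on $F(V_m)=F(W)$ converge as $m\to\infty$. The identity map is then a $\Gamma$-fixed vector $v_m$ of $F(V_{m+1})\ot\ol{F(V_m)}$ with $\|\dd v_m\|/\|v_m\|\to0$. The comodule $V_{m+1}\ot\ol{V_m}$ has no trivial summand. So $\lambda$ takes arbitrarily small values on non-trivial irreducibles, and these values are non-zero by connectedness.

(3) The flat connections on $W$ form a finite-dimensional complex affine variety $\mathcal Z$, acted on by $\mathrm{Aut}(W)$. The $V_m$ give points in pairwise distinct orbits. A Zariski tangent vector at $V=V_m$ is a comodule map $\eta:V\to\Om^1\ot_{\bC}V$ with $(\dd\ot1)\eta=0$.

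Suppose that $H^1_{\dd}=0$. By cosemisimplicity, $\eta=(\dd\ot1)\phi$ for some comodule map $\phi:V\to B\ot_{\bC}V$. So $\eta$ is tangent to the orbit. The closure of each of these orbits is therefore an irreducible component of $\mathcal Z$. Distinct orbits have distinct closures, so $\mathcal Z$ has infinitely many components, which is impossible.
\end{proof}

\section{Dolbeault--Dirac Spectral Triples}

In this section we pass from functions to forms, prove the main theorem, and examine its hypotheses. The letter $C$ denotes a constant which may change from line to line.

\subsection{A G\aa rding Inequality}

The K\"ahler identities are not available in our setting, so we argue directly from Stokes' theorem.

\begin{lem}\label{lem:garding}
There are left $B$-linear maps $\varphi_1,\dots,\varphi_N:\Om^{(0,\bullet)}\to B$ such that, for all $\w\in\Om^{(0,\bullet)}$,
\[
\|\w\|_2\le C\sum\nolimits_i\|\varphi_i(\w)\|_2,\qquad \sum\nolimits_i\|\dd\varphi_i(\w)\|_2\le C\big(\|D_{\adel}\w\|_2+\|\w\|_2\big).
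\]
\end{lem}

\begin{proof}
We first prove that
\begin{equation}\label{eq:garding}
\|\dd\w\|_2\le C\big(\|D_{\adel}\w\|_2+\|\w\|_2\big).
\end{equation}
Since $\|D_{\adel}\w\|_2^2=\|\adel\w\|_2^2+\|\adel^\dagger\w\|_2^2$, we may assume that $\w\in\Om^{(0,k)}$. Such a form is primitive. Write $\del\w=\pi+L\nu$, with $\pi$ primitive and $\nu\in\Om^{(0,k-1)}$. Up to a non-zero constant, $\adel^\dagger\w$ equals
\[
\ast_\sigma\del(\sigma^{n-k}\wedge\w)=\ast_\sigma\big(L^{n-k+1}\nu+\del(\sigma^{n-k})\wedge\w\big).
\]
The map $L^{n-k+1}$ is an isomorphism on $\Om^{k-1}$, so $\|\nu\|_2\le C(\|\adel^\dagger\w\|_2+\|\w\|_2)$. If $k=n$, then $\pi=0$ and \eqref{eq:garding} follows.

If $k<n$, the definition of $\ast_\sigma$ and orthogonality give
\[
\int\sigma^{n-k-1}\wedge\dd\w^*\wedge\dd\w=t_1\|\adel\w\|_2^2+t_2\|\pi\|_2^2+t_3\|L\nu\|_2^2,
\]
with non-zero constants $t_i$. Since the integral is closed, the left side equals $-\int\dd(\sigma^{n-k-1})\wedge\w^*\wedge\dd\w$. This has the form $(T\w,\dd\w)$ for a morphism $T$. Hence
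\[
\|\dd\w\|_2^2\le C\big(\|D_{\adel}\w\|_2^2+\|\w\|_2^2+\|\w\|_2\|\dd\w\|_2\big),
\]
which gives \eqref{eq:garding}.

Now choose a finite dual basis, so that $\w=\sum_i\varphi_i(\w)w_i$ for all $\w\in\Om^{(0,\bullet)}$. The first inequality of the lemma follows from \eqref{eq:bounded}. By factorisability we may regard $\del\w$ as an element of $P\ot\Om^{(0,\bullet)}$. The map $\w\mapsto\del\varphi_i(\w)-(1\ot\varphi_i)\del\w$ is left linear. So \eqref{eq:bounded} gives
\[
\|\del\varphi_i(\w)\|_2\le C(\|\del\w\|_2+\|\w\|_2).
\]
Finally, \eqref{eq:garding} for the opposite space gives $\|\dd b\|_2\le C(\|\del b\|_2+\|b\|_2)$ for $b\in B$. Combining these two estimates with \eqref{eq:garding} proves the second inequality.
\end{proof}

\subsection{The Compact Resolvent Condition}

We can now assemble the results of the previous sections.

\begin{thm}\label{thm:main}
For a factorisable CQH-Hermitian space over $B$, the following are equivalent:
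\begin{enumerate}
\item $\big(B,L^2(\Om^{(\bullet,0)}),D_{\del}\big)$ and $\big(B,L^2(\Om^{(0,\bullet)}),D_{\adel}\big)$ are spectral triples,
\item $D_{\adel}$ is a Fredholm operator on $L^2(\Om^{(0,\bullet)})$,
\item there is a constant $C$ with $\|b-\haar(b)1\|_2\le C\|\dd b\|_2$ for all $b\in B$.
\end{enumerate}
These conditions hold whenever $H^0_{\dd}=\bC1$ and $H^1_{\dd}=0$.
\end{thm}

\begin{proof}
Clearly (1) implies (2).

Assume (2). Then $\adel^\dagger\adel$ has only finitely many eigenvalues on $B$ in some interval $[0,\epsilon]$, counted with multiplicity. Since $\|\dd b\|_2\ge\|\adel b\|_2$, the same holds for $\dd^\dagger\dd$. Its kernel is a finite-dimensional subalgebra of the domain $A$, and so equals $\bC1$. This gives (3).

Now assume either (3), or that $H^0_{\dd}=\bC1$ and $H^1_{\dd}=0$. In both cases $\bH$ is connected, and $\dd^\dagger\dd$ has compact resolvent by Theorem \ref{thm:rellich}. So any subset of $B$ on which $\|b\|_2+\|\dd b\|_2$ is bounded is precompact in $L^2(B)$. By Lemma \ref{lem:garding}, the unit ball of $\Om^{(0,\bullet)}$ for the graph norm of $D_{\adel}$ is precompact. As $\Om^{(0,\bullet)}$ is a core, $D_{\adel}$ has compact resolvent. Applying this to the opposite space gives the same for $D_{\del}$.
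\end{proof}

The conclusion extends from the edges of the Hodge diamond to the whole de Rham complex.

\begin{cor}
Under the conditions of Theorem \ref{thm:main}, $D_{\del}$ and $D_{\adel}$ have compact resolvent on $L^2(\Om^\bullet)$. In the K\"ahler case, so does $\dd+\dd^\dagger$.
\end{cor}

\begin{proof}
On $\Om^{(0,\bullet)}$ let $S=\adel^\dagger D_{\adel}^{-2}$, extended by zero on harmonic forms. It is compact, and $\adel S+S\adel-1$ has finite rank. Identify $\Om^{(a,\bullet)}$ with $\Om^{(0,\bullet)}\ot\Om^{(a,0)}$. A dual basis of $\Om^{(a,0)}$ gives left $\Om^{(0,\bullet)}$-linear maps
\[
j:\Om^{(a,\bullet)}\to(\Om^{(0,\bullet)})^N,\qquad p:(\Om^{(0,\bullet)})^N\to\Om^{(a,\bullet)},\qquad pj=1.
\]
These maps and their commutators with $\adel$ are left $B$-linear, and hence bounded. So $S'=pSj$ and $T=1-\adel S'-S'\adel$ are compact. For $\w\in\Om^{(a,\bullet)}$,
\[
\|\w\|_2^2=(S'\w,\adel^\dagger\w)+(\adel\w,S'^*\w)+(T\w,\w).
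\]
Applied to differences, this shows that every sequence bounded in the graph norm has a Cauchy subsequence. The other claims follow from the opposite space and from the equality of the Laplacians.
\end{proof}

\subsection{Two Counterexamples}

The first example shows that the Poincar\'e inequality cannot be weakened to connectedness, even together with finite-dimensionality of the cohomology.

\begin{eg}
Let $A=B=\bC[\mathbb Z^3]$, with basis $u^m$, and let $\eta:\mathbb Z^3\to\bC$ be an injective homomorphism whose image spans $\bC$ over $\mathbb R$. Let $\Om^\bullet$ be the exterior algebra over $B$ on a $(1,0)$-form $\zeta$ and its conjugate $\zeta^*$. Set $\dd\zeta=\dd\zeta^*=0$ and
\[
\dd u^m=u^m\big(\eta(m)\zeta-\ol{\eta(m)}\zeta^*\big).
\]
With $\sigma=-i\,\zeta\wedge\zeta^*$, this is a connected factorisable CQH-K\"ahler space with finite-dimensional cohomology. The eigenvalues $|\eta(m)|^2$ of $D_{\adel}^2$ accumulate at zero.
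\end{eg}

The second shows that (3) does not imply (1) without factorisability.

\begin{eg}\label{eg:nonfact}
Take the de Rham complex of trigonometric polynomial forms on a flat complex torus of dimension two. Divide by the differential ideal spanned by the primitive two-forms and all forms of higher degree. The quotient is a CQH-K\"ahler space with $n=1$. Its one-forms are unchanged, so it satisfies the Poincar\'e inequality. However, $\Om^{(0,1)}$ has rank two and $\Om^{(0,2)}=0$. So $D_{\adel}$ has non-zero kernel in every Fourier mode.
\end{eg}

We do not know whether (1) and (2) remain equivalent for non-factorisable spaces.

\section{Purely Quantum Spaces and Irreducible Quantum Flag Manifolds}

By Theorem \ref{thm:rellich}, the only obstruction for a connected space lies in its classical part. In this final section we consider spaces where that part is absent.

\subsection{Index and Summability}

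We call $\bH$ \emph{purely quantum} if it is connected and factorisable, with $P_0=0$.

\begin{thm}\label{thm:pure}
Let $\bH$ be purely quantum.
\begin{enumerate}
\item The space $\bH$ is K\"ahler, and its Dolbeault--Dirac pair consists of spectral triples.
\item The kernel of $D_{\adel}$ on $L^2(\Om^{(0,\bullet)})$ is $\bC1$, and likewise for $D_{\del}$. Both triples thus have index $1$.
\item If $P$ is simple, both triples are finitely summable. If moreover $A$ has finite Gelfand--Kirillov dimension, they are $p$-summable for every $p>0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Compactness of the resolvent follows from Theorem \ref{thm:rellich}(1) and Theorem \ref{thm:main}. For the total grading $\sum_\al\deg_\al$, the bundle $\Om^{(a,b)}$ has degree $a-b$. So the invariant three-form $\dd\sigma$ vanishes.

(2) By (1), harmonic forms are killed by $\del$. In degree zero they are therefore constant. Suppose that $V\subseteq\Om^{(0,k)}$ is an irreducible comodule of harmonic forms, with $k\ge1$. Multiplication gives a non-zero morphism $\phi:B\ot_{\bC}V\to\Om^{(0,k)}$ with $\nabla'\phi=0$, and $V\in\cD$.

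A bundle of constant total degree has only one connection, which is thus canonical and unitary. Morphisms between such bundles are parallel. So the transpose $\Om^{(k,0)}\to\ol V$ of $\phi$ is also killed by $\nabla'$. Hence $\ol V$ contains a copy of a simple $E\subseteq\Om^{(k,0)}$ on which every $e_\al$ vanishes. Choose $\al$ with $k_\al:=\deg_\al E>0$. By \eqref{eq:wick},
\[
a_\al(1-M_{P_\al,E})\ge0 .
\]

Embed $K$ in $Y\ot Y'$, where $Y$ is a simple subbundle of a tensor power of $P_\al$, and $Y'$ is a word in the other $P_\beta$. Then $Y$ embeds in $K\ot\ol{Y'}$. By Corollaries \ref{cor:split} and \ref{cor:grading}(1), we have $M_{Y,P_\al}=\theta_\al^2$, and $M_{Y,P_\beta}=1$ for $\beta\ne\al$. Thus $M_{Y,E}=\theta_\al^{2k_\al}$.

If $\theta_\al>1$, then $a_\al>0$, so $c_{P_\al,E}$ is a contraction. Then $c_{Y,E}$ is a contraction, contradicting $M_{Y,E}>1$. If $\theta_\al<1$, the same argument applies to the inverse braidings. The claim for $D_{\del}$ follows from the opposite space.

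(3) The operator $\dd^\dagger\dd$ is the same for the opposite space, so in estimating it we may assume that $\theta_1<1$. The morphism $\phi$ of Proposition \ref{prop:bochner} is now parallel. Hence every irreducible $V$ with $\lambda(V)<\gamma_k/2$ occurs in $U^{\ot k}\ot\ol U^{\ot k}$.

The number of eigenvalues of $\dd^\dagger\dd$ below $\gamma_k/2$ is thus at most the dimension of the space of matrix coefficients of this comodule. This dimension is at most $(\dim U)^{4k}$. It is polynomially bounded in $k$ if $A$ has finite Gelfand--Kirillov dimension. By Lemma \ref{lem:garding} and the min-max principle, the number of eigenvalues of $D_{\adel}^2$ below $t$ is at most $N$ times the number of eigenvalues of $\dd^\dagger\dd$ below $C(1+t)$. The same holds for $D_{\del}^2$. As $\gamma_k$ grows exponentially, both claims follow.
\end{proof}

\subsection{The Heckenberger--Kolb Calculi}

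Let $\mathcal O_q(G/L_S)$ be an irreducible quantum flag manifold with its Heckenberger--Kolb calculus, where $0<q\ne1$. We use the following known facts.
\begin{itemize}
\item The complex structure is factorisable and $P$ is simple \cite{HK}. The calculus is connected \cite{CDO}.
\item The covariant K\"ahler structure of \cite{M3} gives a CQH-Hermitian space whenever its metric is positive definite. This is the case for $q$ near $1$ \cite{DOS3}.
\item The anticanonical module $\ol K$ and its tensor powers are positive \cite{DKOSS}. By Kodaira vanishing \cite{OSV}, applied to $\ol K\ot\ol K$, the complex $\Om^{(0,\bullet)}\ot\ol K$ has no higher cohomology. By the Borel--Weil theorem \cite{CDO}, its zeroth cohomology is a non-trivial irreducible comodule.
\end{itemize}

\begin{cor}
Whenever the metric is positive definite, the Dolbeault--Dirac pair of $\mathcal O_q(G/L_S)$ consists of spectral triples of index $1$, which are $p$-summable for every $p>0$. Their $K$-homology classes are non-zero and distinct.
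\end{cor}

\begin{proof}
Suppose that $P$ were transparent, and let $V\subseteq B$ be a non-trivial irreducible comodule. By \S5.2, $V$ lies in a category unitarily equivalent to the representation category of a compact group. The quantum dimensions of the irreducible summands of $V^{\ot k}$ would then be polynomially bounded in $k$. But for $q\ne1$ the quantum dimension of the $k$-th Cartan power grows exponentially. So $P_0=0$. Since $\mathcal O_q(G)$ has finite Gelfand--Kirillov dimension, all parts of Theorem \ref{thm:pure} apply.

To distinguish the classes, we pair them with an equivariant projection $\mathsf p$ over $B$ representing the right module $K$. By the grading, $K$ has only one covariant right connection. So $\mathsf p\adel\mathsf p$ is, up to sign, the differential of $\Om^{(n,\bullet)}$. Similarly, $\mathsf p\del\mathsf p$ is conjugate to the differential of $\Om^{(0,\bullet)}\ot\ol K$. The two index pairings are the Euler characteristics of these complexes. The first is $(-1)^n$, by Theorem \ref{thm:pure}(2) and the Hodge map. The second is the dimension of a non-trivial irreducible comodule, and so exceeds $1$.
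\end{proof}

\end{document}
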